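\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divo}{div}
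\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Existence of vectorial atomistic cracks]{Griffith's criterion and the existence of vectorial atomistic cracks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74A45, 74G22, 70C20, 74E15, 35R35}
\keywords{crystalline solids, Mode I fracture, Griffith's criterion, lattice trapping, large-scale regularity}

\begin{abstract}
Atomistic simulations of fracture embed a crack tip in the singular field of continuum elasticity, and so presuppose that the infinite crystal has an equilibrium with this far field. We prove that such equilibria exist under Mode I and mixed-mode loading, with bonds that break through the interatomic potential. We allow multilattices, many-body interactions, surface relaxation and a general cohesive law on a cleavage plane, and assume that either the bulk energy is convex or the plane is weak. First, an energy-minimising crack with a given stress intensity factor exists if and only if Griffith's criterion holds. Secondly, for generic cohesive laws, stable cracks exist for all nearby loads, which is lattice trapping. We also construct stable Mode I cracks in a homogeneous triangular crystal in which all atoms interact through a single pair potential. The main tool is a large-scale regularity theory which shows that a minimiser has one crack tip, with a core of bounded size.
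\end{abstract}
\maketitle

\section{Introduction}

Griffith's criterion \cite{Gr21} states that a brittle crack is in equilibrium when the elastic energy released by its advance equals the work needed to create new surface. Both quantities are macroscopic, but the process they describe takes place in a few bonds at the tip. Atomistic simulations resolve these bonds and represent the rest of the body by the continuum crack-tip field, possibly refined by flexible boundary conditions \cite{Si75,BK21}. They typically find stable cracks for an interval of loads around Griffith's value, which is known as \emph{lattice trapping} \cite{THR71}. Any such computation is meant to approximate an equilibrium of the infinite crystal. The first mathematical question is therefore whether, and for which loads, this equilibrium exists.

The variational theory of crystal defects \cite{EOS16} was extended to cracks by Buze, Hudson and Ortner. In \cite{BHO19} they constructed anti-plane (Mode III) equilibria for small loads, with the bonds across the crack deleted by hand. Braun and Buze \cite{BB24} determined the next term in the far field of these equilibria and showed that Sinclair's ansatz misses its nonlinear part. When bonds break through the potential, the load can no longer be taken small. Existence in this regime was assumed in \cite{BHO20}, and has recently been proved for one anti-plane potential by Qian \cite{Qi26}, with computer assistance. For in-plane displacements there are exact solutions for linear springs that snap \cite{KSS84,MG95,PLK02,Sl02}. There are also derivations of cleavage laws and Griffith energies as continuum limits \cite{FS15a,FS15b}, on a scale at which the tip is no longer resolved. We know of no published existence theorem for a semi-infinite crack with breakable bonds in a nonlinear vectorial model, although Mode I is the case of main physical interest.

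Two obstacles are identified in \cite{BHO19}. In a vectorial model the nonlinear correction to the strain is of order $r^{-1}$, which is not square summable, so the usual energy difference functional is undefined. Moreover, the crack faces relax. With breakable bonds there is a third difficulty. The energy is invariant under translation of the tip, so along a minimising sequence the tip may escape, or spread into a growing cloud of microcracks and bridges. No comparison principle is available to prevent this.

In the present work we overcome these difficulties for cracks along a cleavage plane. Let $K\in\R^N$ be the vector of rescaled stress intensity factors, $G(K)$ the energy release rate of linearised elasticity, and $\gamma$ the relaxed atomistic work of separation. We prove that
\[
\text{there is an energy-minimising atomistic crack with load }K
\quad\Longleftrightarrow\quad G(K)=\gamma .
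\]
The lattice spacing is fixed here, and neither discreteness nor nonlinearity changes the value of the critical load. For a convex bulk energy no smallness assumption is needed, and we show that every minimiser of the natural growth is either the perfect crystal or a single crack. For a general stable bulk energy, in particular a frame-indifferent one, the equivalence holds among configurations of small bulk strain, provided that the plane is weak. We then prove lattice trapping for an open and dense set of cohesive laws. Lastly, we construct trapped Mode I cracks in a homogeneous crystal with neither a weak plane nor a prescribed list of neighbours.

The proof does not use a lattice Green's function or a higher order predictor. We minimise on a large finite domain and pass from the scale of the domain down to the lattice scale by compactness, in the manner of Avellaneda and Lin \cite{AL87} and of De Giorgi, Carriero and Leaci \cite{DCL89}. At intermediate scales the crack opening approximately solves the vectorial thin one-phase problem \cite{CRS10,DT20}, whose entire minimisers can be classified by a monotonicity formula of Weiss type \cite{We99,DT20}. This excludes a second tip at any large distance from the first. A reciprocity integral in the spirit of Bueckner \cite{Bu70} then shows that the mixture of modes is transmitted from the boundary to the tip.

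\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:main} introduces the model and states the results. Section~\ref{sec:finite} concerns the approximation on finite domains, and Section~\ref{sec:concl} discusses the scope of the results. The proofs occupy Sections~\ref{sec:tools}--\ref{sec:tri}.

\section{Main results}\label{sec:main}

\subsection{The atomistic model}
Let $\La:=\Z\times(\Z+\frac12)$ and let $\Sigma:=\{x_2=0\}$ be the cleavage plane. Each $m\in\La$ labels a unit cell. A displacement consists of a map $u\colon\La\to\R^N$, which moves one atom per cell, and of shifts $u^{\rm sh}\colon\La\to\R^{N'}$, $N'\geq0$, which move the other atoms relative to it. After a linear change of variables, this covers two-dimensional multilattices, and three-dimensional ones with displacements periodic along the crack front. We denote the pair by $u$. Sums, products with cut-off functions and supports refer to both components, while $u(m)$ means the first.

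Fix $\Rc:=\{\rho\in\Z^2 : |\rho|_\infty\le r_c\}$ with $r_c\ge1$. The strain within the two half-crystals is
\[
(Du(m))_\rho:=\begin{cases}\big(u(m+\rho)-u(m),\,u^{\rm sh}(m+\rho)\big)&\text{if $m$, $m+\rho$ lie on the same side of $\Sigma$},\\ 0&\text{otherwise},\end{cases}
\]
for $\rho\in\Rc$. At a \emph{cohesive site} $n\in\Z$ we set
\[
[u](n):=u(n,\tfrac12)-u(n,-\tfrac12),\quad D^\circ u(n):=\big(Du(n,\tfrac12),Du(n,-\tfrac12)\big),\quad Ju:=([u],D^\circ u).
\]
For $r_c$ large, any finite-range interaction across $\Sigma$ is a function of $Ju(n)$. The energy in a set $\Omega$ is
\begin{equation}\label{eq:E}
\E(u;\Omega):=\sum_{m\in\Omega}V_{m_2}(Du(m))+\sum_{(n,0)\in\Omega}\psi(Ju(n)).
\end{equation}
For finitely supported $v$, the difference $\E(u+v)-\E(u)$ is a finite sum. We call $u$ an \emph{equilibrium} if its first variation in $v$ vanishes.

The assumptions on the bulk are the following, with constants $\lambda,M>0$.
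\begin{enumerate}[label=(V\arabic*)]
\item $V_j\in C^3$, $V_j(0)=0$, $\nabla V_j(0)=0$ and $|\nabla^2V_j|,|\nabla^3V_j|\le M$. There is a symmetric form $A$ such that $d_j:=|\nabla^2V_j(0)-A|$ satisfies $\sum_jd_j^2\le M^2$.
\item The half-crystals are stable: $\sum_m\nabla^2V_{m_2}(0)[Dv,Dv]\ge2\lambda\|Dv\|_{\ell^2}^2$ for all finitely supported $v$.
\end{enumerate}
Some statements also assume convexity, which for harmonic crystals follows from (V2).
\begin{enumerate}[label=(V\arabic*),resume]
\item $\sum_m\nabla^2V_{m_2}(Du)[Dv,Dv]\ge\lambda\|Dv\|_{\ell^2}^2$ for all $u$ and all finitely supported $v$.
\end{enumerate}
The cohesive law $\psi(w,g)$ is of class $C^2$ and satisfies the following, with constants $c_0,\Gamma,w_c,\gamma_0>0$ and a vector $\tau$.
\begin{enumerate}[label=(C\arabic*)]
\item $\psi(0)=0$, $\nabla\psi(0)=0$ and $c_0\min(|w|^2,1)-\frac\lambda8|g|^2\le\psi(w,g)\le\Gamma+\frac\lambda8|g|^2$.
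\item $\psi(w,g)=\gamma_0+\tau\cdot g$ whenever $|w|\ge w_c(1+|g|)$.
\end{enumerate}
A site $n$ is \emph{open} if $(w,g)=Ju(n)$ satisfies the inequality in (C2).

\begin{remark}\label{rem:model}
The reference state is the intact crystal, in equilibrium and with no net force across $\Sigma$. We have subtracted from each physical site potential its first order Taylor polynomial at this state, which leaves energy differences unchanged. A cohesive law with a finite cut-off then takes the form (C2), and $\tau$ is the force that drives the relaxation of the crack faces.

No symmetry, monotonicity or particular shape is required of $\psi$. A simple frame-indifferent example is $\psi=\sum_b\phi_b(r_b)$, where $r_b$ are the deformed lengths of finitely many bonds across $\Sigma$ whose reference vectors lie in no affine hyperplane. It suffices that each $\phi_b\ge0$ is $C^2$, is constant near $0$ and near $\infty$, and vanishes only at the reference length, where $\phi_b''>0$. Multiplying $\psi$ by a small factor makes $\Gamma$ small.
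\end{remark}

\subsection{The predictor and the work of separation}
The Cauchy--Born elasticity tensor is given by
\begin{equation}\label{eq:CB}
\CC F:F:=\min_{\mathsf s\in\R^{N'}}A\big[(F\rho,\mathsf s)_{\rho},(F\rho,\mathsf s)_{\rho}\big],\qquad F\in\R^{N\times2}.
\end{equation}
Let $\mathsf s(F)$ be the minimiser and $\mathsf LF:=(F\rho,\mathsf s(F))_{\rho\in\Rc}$. A continuum field $\Phi$ is restricted to $\La$ with the shifts $\mathsf s(\nabla\Phi(m))$.

For $K\in\R^N$, the predictor $\hat u_K$ is the $\frac12$-homogeneous solution of $\divo\CC\nabla\hat u_K=0$ off the negative $x_1$-axis which has traction-free faces and opening $K\sqrt{|x_1|}$. Its traction on the positive axis is $BK/(2\sqrt{x_1})$, where $B$ is symmetric and positive definite; see Section~\ref{sec:stroh}. The energy release rate is
\[
G(K):=\tfrac\pi8\,K\cdot BK .
\]
In isotropic plane elasticity with two-dimensional Young modulus $E$ one has $B=\frac E4{\rm Id}$, and this is Irwin's formula $G=(K_{\rm I}^2+K_{\rm II}^2)/E$. The relaxed work of separation is
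\begin{equation}\label{eq:gamma}
\gamma:=\gamma_0+\inf_z\Big\{\sum_jV_j(Dz(j))+\tau\cdot D^\circ z\Big\},
\end{equation}
where $z$ runs over \emph{row profiles}, that is, displacements which depend only on $m_2=j$ and vanish on all but finitely many rows.

\subsection{Existence of cracks and Griffith's criterion}
We write $Q_r(x):=x+(-r,r)^2$ and $Q_r:=Q_r(0)$.

\begin{definition}
An equilibrium $u$ is a \emph{crack with load} $K\ne0$ if $Du$ is bounded and
\[
u(m)=\hat u_K(m)+o(|m|^{1/2})\quad\text{as }|m|\to\infty,\qquad Ju(n)\to0\quad\text{as }n\to+\infty .
\]
A displacement $u$ is a \emph{ground state} if $\E(u+v)-\E(u)\ge0$ for all finitely supported $v$ and
\begin{equation}\label{eq:growth}
\sup_{r\ge1}\frac1r\sum_{m\in Q_r}|Du(m)|^2<\infty .
\end{equation}
\end{definition}

Condition \eqref{eq:growth} is the growth of $\hat u_K$. In a crack, all sites sufficiently far to the left are open. Cracks pointing in the opposite direction are defined in the same way, with far field $-\hat u_K(-m)$.

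\begin{theorem}\label{thm:main}
Assume {\rm(V1)--(V3), (C1)} and {\rm(C2)}.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a ground state which is a crack with load $K$ if and only if $G(K)=\gamma$.
\item Every ground state is a translate of the perfect crystal or a crack, pointing in one of the two directions, whose load satisfies $G(K)=\gamma$. Ahead of the tip, $|Ju(n)|\lesssim|n|^{-1/2+\delta}$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

The proof is given in Sections~\ref{sec:pf-class} and~\ref{sec:pf-exist}. Frame-indifferent energies are not convex, but (V3) can be dropped when the plane is weak.

\begin{theorem}\label{thm:weak}
There are $\kappa,\Gamma_0>0$, depending only on $\lambda,M,N,N'$ and $\Rc$, with the following property. Assume {\rm(V1), (V2), (C1)} and {\rm(C2)} with $\Gamma\le\Gamma_0$, and restrict the infimum in \eqref{eq:gamma} to $\|Dz\|_{\ell^\infty}\le\kappa$. Then $G(K)=\gamma$ if and only if there is a crack $u$ with load $K$ which satisfies \eqref{eq:growth}, $\|Du\|_{\ell^\infty}<\kappa$, and
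\[
\E(u+v)-\E(u)\ge0\quad\text{for all finitely supported $v$ with }\|D(u+v)\|_{\ell^\infty}\le\kappa .
\]
\end{theorem}

The openings of the competitors are unrestricted. The threshold $\Gamma_0$ does not depend on the stiffness, range or shape of $\psi$, so the theorem covers bonds that snap abruptly as well as long cohesive zones. It is proved in Section~\ref{sec:pf-weak}.

\subsection{Lattice trapping}
For $1<p<\infty$, let $X_p$ be the space of displacements, modulo constant translations, with
\[
\|v\|_{X_p}^p:=\sum_{m\in\La}|Dv(m)|^p+\sum_{n\ge1}|[v](n)|^p<\infty .
\]
Thus $X_2$ corresponds to the energy space of \cite{BHO19,BB24}. A crack $u$ is \emph{strongly stable} if $\delta^2\E(u)[v,v]\ge c\|v\|_{X_2}^2$ for some $c>0$ and all finitely supported $v$.

Fix $w_c,\gamma_0$ and $\tau$, and hence $\gamma$. Let $\mathcal P$ be the set of cohesive laws which satisfy (C2) with these values and (C1) for some $c_0,\Gamma$, with the topology of $C^2_\loc$.

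\begin{theorem}\label{thm:trap}
Assume {\rm(V1)--(V3)} and let $G(K)=\gamma$. For every $\psi$ in an open and dense subset of $\mathcal P$ there is a neighbourhood of $K$ in $\R^N$ such that every $K'$ in it is the load of a strongly stable crack.
\end{theorem}

Stable cracks thus exist both above and below Griffith's load, although by Theorem~\ref{thm:main} they are not ground states. The proof, in Section~\ref{sec:pf-trap}, also applies without (V3) near cohesive laws with $\Gamma\le\Gamma_0$.

\subsection{Mode I cracks in a homogeneous crystal}
In our last result no plane is distinguished by the energy. Let $\Theta\in C^2(\R)$ satisfy $\Theta(t)=t^2/2$ for $|t|\le1$ and be constant for $t\ge t_c$. On the triangular lattice $\mathbb T$ with unit spacing and horizontal rows, consider the energy
\begin{equation}\label{eq:pair}
\frac12\sum_{x\ne x'\in\mathbb T}\phi_\eps(|y(x)-y(x')|),\qquad\phi_\eps(r):=\eps^2\Big(\Theta\Big(\frac{r-1}\eps\Big)-\Theta(t_c)\Big).
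\end{equation}
Bonds fail at strains of order $\eps$. For $y=x+\eps u$, and in units of $\eps^2$, the Young modulus is $2/\sqrt3$ and two bonds are cut per unit length, so that
\[
G(K)=\frac{\pi|K|^2}{16\sqrt3},\qquad\gamma=2\Theta(t_c).
\]

\begin{theorem}\label{thm:tri}
Let $K=(0,K_2)$ with $K_2>0$ and $t_c^2/\sqrt{12}<G(K)\le1.05$. For all sufficiently small $\eps$, the energy \eqref{eq:pair} has an injective, strongly stable equilibrium $y=x+\eps u$ with $u=\hat u_K+o(|x|^{1/2})$. The pairs within the range of $\phi_\eps$ are exactly the nearest neighbours which are not separated by the crack.
\end{theorem}

For example, if $t_c\le1.02$ and $0\le\Theta'(t)\le t$ for $t\ge0$, then $1<\gamma<1.041$, and the theorem covers $0.31\le G(K)\le1.05$. Griffith's load then lies inside the trapping range. The upper limit is not meant to be optimal. The proof is in Section~\ref{sec:tri}.

\section{Finite-domain approximation}\label{sec:finite}

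The cracks of Theorem~\ref{thm:main} arise as limits of the standard cell problem, in which the predictor is imposed outside a square:
\begin{equation}\label{eq:cell}
u_R\in\operatorname{arg\,min}\big\{\E(u)-\E(\hat u_K)\ :\ u=\hat u_K\text{ in }\La\setminus Q_R\big\}.
\end{equation}

\begin{theorem}\label{thm:cell}
Assume {\rm(V1)--(V3), (C1), (C2)} and $G(K)=\gamma$. Problem \eqref{eq:cell} has a solution for every $R\ge1$. For any choice of solutions there are integers $n_R=o(R)$ such that every sequence $R\to\infty$ has a subsequence along which
\[
u_R(\cdot+n_Re_1)-u_R(n_R,\tfrac12)
\]
converges pointwise to a ground state which is a crack with load $K$.
\end{theorem}

The predictor omits both the nonlinear correction and the surface relaxation, so convergence in the energy norm is not to be expected. The theorem shows that the boundary condition of linearised elasticity nevertheless produces a correct core, once the position of the tip is allowed to adjust. It is proved in Section~\ref{sec:pf-exist}.

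\section{Conclusions and outlook}\label{sec:concl}

We have shown that vectorial atomistic cracks with breakable bonds exist, that Griffith's criterion characterises the loads at which they can minimise the energy, and that they are generically trapped by the lattice.

Theorems~\ref{thm:main}--\ref{thm:trap} have two modelling restrictions. Fracture is confined to one plane. Also, as in \cite{BHO20}, neighbours are determined in the reference configuration, so neither rebonding after slip nor contact of the faces is modelled, and only loads which open the crack are physical. Theorem~\ref{thm:tri} is free of both restrictions, but concerns a particular class of potentials. In Theorem~\ref{thm:trap}, genericity refers to all cohesive laws, not only to frame-indifferent ones. It remains open to decide which homogeneous crystals cleave rather than emit dislocations, to obtain a rate in Theorem~\ref{thm:cell}, and to construct the snaking curve of \cite{BHO20} in Mode I.

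\section{Proofs: Setup and tools}\label{sec:tools}

Unless stated otherwise, (V1)--(V3), (C1) and (C2) are assumed in Sections~\ref{sec:tools}--\ref{sec:atom}. Constants may always depend on $N,N'$ and $\Rc$.

\subsection{Notation and consistency}
Continuum fields may jump across $\Sigma$. Gradients are taken off $\Sigma$, the space $H^1_\loc$ means locally $H^1$ up to $\Sigma$ from each side, and $[U]$ denotes the jump. We put $\Ac(U,\Phi):=\int\CC\nabla U:\nabla\Phi$. The interpolant $Iu$ is bilinear on the lattice squares of each half-crystal, and independent of $x_2$ on each of the strips $0<\pm x_2<\frac12$. We use the local quantities
\[
\Dc(u;\Omega):=\sum_{m\in\Omega}|Du(m)|^2,\qquad\Nc(u;\Omega):=\Dc(u;\Omega)+\sum_{(n,0)\in\Omega}\min(|[u](n)|^2,1).
\]
By (C1) and Taylor's theorem at the origin,
\begin{equation}\label{eq:psibound}
|\psi(w,g)|\lesssim\min(|w|^2,1)+|g|^2,
\end{equation}
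so $\Nc$ controls $|\E|$. The site energies need not be nonnegative, and we use (V3) only through
\begin{equation}\label{eq:convex}
\sum_mV_{m_2}(Dv+D\varphi)-V_{m_2}(Dv)-\nabla V_{m_2}(Dv)\cdot D\varphi\ge\tfrac\lambda2\|D\varphi\|_{\ell^2}^2
\end{equation}
for finitely supported $\varphi$, and through its infinitesimal form.

Testing (V2) with slowly varying fields shows that $A$ is positive definite on pure shifts, so that $\mathsf s(F)$ is well defined and linear. It also gives $\Ac(\Phi,\Phi)\ge\lambda\|\nabla\Phi\|_{L^2}^2$ for compactly supported $\Phi$, with or without a jump. The minimality in \eqref{eq:CB} means that
\begin{equation}\label{eq:orth}
A\big[\mathsf LF,(F'\rho,\mathsf s')_\rho\big]=\CC F:F'\qquad\text{for all }F',\mathsf s'.
\end{equation}
Testing (V3) with row profiles that are cut off slowly in $m_1$ shows that the functional in \eqref{eq:gamma} is $\lambda$-convex in $Dz$. It therefore has a minimiser $Z$ in the $\ell^2$-closure of the strains $Dz$, and $\gamma\ge c_0$ by (C1) and (C2). Define $\sigma\in\ell^2$ by adding to $\nabla V_j(Z(j))$ the two components of $\tau$ in the rows $j=\pm\frac12$. Then
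\begin{equation}\label{eq:sigma}
\sum_j\sigma(j)\cdot Dz(j)=0\qquad\text{for all row profiles }z.
\end{equation}

\begin{lemma}\label{lem:cons}
Let $\Phi$ be smooth on both closed half-planes away from $0$, with $|\nabla\Phi|+|x||\nabla^2\Phi|\lesssim|x|^{-s}$ for some $s<2$. If $\Phi$ or the displacement $v$ has compact support, then
\[
\Big|\sum_mA[D\Phi,Dv]-\Ac(\Phi,Iv)\Big|\lesssim\sum_{\operatorname{dist}(m,\operatorname{supp}\Phi)\le C}|Dv(m)|\,|m|^{-s}\big(|m|^{-1}+1_{|m_2|\le C}\big).
\]
\end{lemma}
\begin{proof}
The contributions of a strip of fixed width around $\Sigma$ are bounded by the right-hand side. Elsewhere $D\Phi(m)=\mathsf L\nabla\Phi(m)+O(|m|^{-s-1})$. Write the differences in $Dv(m)$ as sums of nearest-neighbour differences, and translate the summation index so that each of these, and each shift, is evaluated at $m$. This produces errors of the same order. By \eqref{eq:orth} the result is $\sum_m\CC\nabla\Phi(m):\bar\nabla v(m)$, where $\bar\nabla$ is the forward difference gradient. Freezing $\nabla\Phi$ on each lattice square and translating indices reduces $\Ac(\Phi,Iv)$ to the same sum.
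\end{proof}

\subsection{Continuum fields with a prescribed jump}\label{sec:stroh}
We recall the formalism of Stroh \cite{St58} and of Barnett and Lothe \cite{BL85}. By the coercivity of $\Ac$, the solutions of $\divo\CC\nabla U=0$ in $\{x_2>0\}$ of the form $e^{ix_1}y(x_2)$ with $y\in H^1$ are parametrised by $y(0)$. They are invariant under shifts in $x_2$, so $y(x_2)=e^{ix_2\mathsf N_+}y(0)$ for a matrix $\mathsf N_+$ with spectrum in the open upper half-plane. Their traction $(\CC\nabla U)e_2$ on $\Sigma$ is $-e^{ix_1}\mathsf Yy(0)$, with $\mathsf Y$ Hermitian and positive definite. By the symmetry $U\mapsto\overline{U(-\,\cdot)}$, the same holds in $\{x_2<0\}$ with $\mathsf N_-:=\overline{\mathsf N_+}$ and with $-\overline{\mathsf Y}$ in place of $\mathsf Y$. Set
\[
B:=\big(\mathsf Y^{-1}+\overline{\mathsf Y}^{-1}\big)^{-1},\qquad\mathsf M_+:=\mathsf Y^{-1}B,\qquad\mathsf M_-:=-\overline{\mathsf Y}^{-1}B .
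\]
The matrix $B$ is real, symmetric and positive definite. If $f$ is holomorphic in the upper half-plane, then
\[
\re f(x_1+x_2\mathsf N_\pm)\mathsf M_\pm K\qquad(\pm x_2>0)
\]
solves the system off $\Sigma$, has the jump $(\re f)K$, and has the traction $\re(if')BK$ on both sides. The choice $f(z)=-i\sqrt z$ gives $\hat u_K$. For compactly supported $\Phi$ we obtain
\begin{equation}\label{eq:traction}
\Ac(\hat u_K,\Phi)=-\int_0^\infty\frac{BK}{2\sqrt{x_1}}\cdot[\Phi]\,dx_1 .
\end{equation}
Taking for $f$ the Cauchy integrals of the components of $\varphi\in C_c^\infty(\R;\R^N)$ gives a field $\mathsf E\varphi$ with jump $\varphi$, traction $-B|\partial_1|\varphi$, and $|\mathsf E\varphi|+|x||\nabla\mathsf E\varphi|\lesssim|x|^{-1}$.

\subsection{The continuum Griffith functional}
For $U$ defined on the plane and $W$ on the upper half-plane, let
\begin{align*}
\F(U;\Omega)&:=\frac12\int_\Omega\CC\nabla U:\nabla U+\gamma\,\big|\{[U]\ne0\}\cap\Omega\big|,\\
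\F_0(W;\Omega)&:=\frac12\int_{\Omega\cap\{x_2>0\}}|\nabla W|^2+\gamma\,\big|\{W(\cdot,0)\ne0\}\cap\Omega\big|,
\end{align*}
where $|\cdot|$ is length on $\Sigma$. Minimality always refers to compactly supported perturbations.

\begin{lemma}\label{lem:trace}
Let $U\in H^1_\loc$ be uniformly $\frac12$-H\"older on each half-plane, with $\int_{Q_r}|\nabla U|^2\lesssim r$. Suppose that $\Ac(U,\Phi)=0$ for all compactly supported $\Phi$ without a jump. Let $W$ be the Poisson extension of $B^{1/2}[U]$. Then, for compactly supported $\varphi\in H^{1/2}$,
\[
\inf_{[\Phi]=\varphi}\big(\F(U+\Phi)-\F(U)\big)=\inf_{\Phi(\cdot,0)=B^{1/2}\varphi}\big(\F_0(W+\Phi)-\F_0(W)\big),
\]
where $\Phi$ has compact support. In particular, $U$ minimises $\F$ if and only if $W$ minimises $\F_0$.
\end{lemma}
\begin{proof}
Write $\langle w,\varphi\rangle_B:=\int w\cdot B|\partial_1|\varphi$. Let $\varphi$ be smooth and let $\eta_R$ be a cut-off function at a large scale $R$. If $[\Phi]=\varphi$, then
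\[
\Ac(U,\Phi)=\Ac(U,\eta_R\mathsf E\varphi)=\Ac(\eta_RU,\mathsf E\varphi)+O(R^{-1/2})\to\langle[U],\varphi\rangle_B .
\]
Moreover $\Ac(\Phi,\Phi)\ge\Ac(\mathsf E\varphi,\mathsf E\varphi)=\langle\varphi,\varphi\rangle_B$, and this bound is approached by $\eta_R\mathsf E\varphi$. Both facts extend to $\varphi\in H^{1/2}$ by density. The left-hand side therefore equals
\[
\langle[U],\varphi\rangle_B+\tfrac12\langle\varphi,\varphi\rangle_B+\gamma\int\big(1_{[U]+\varphi\ne0}-1_{[U]\ne0}\big).
\]
Since $W\in H^1_\loc$ and $|\nabla W|\lesssim x_2^{-1/2}$, the same computation with Poisson extensions gives this value for the right-hand side.
\end{proof}

For $U=\hat u_K$ we have $W=B^{1/2}K\im\sqrt z$, where $z=x_1+ix_2$. This is the half-line solution of the thin one-phase problem \cite{CRS10,DT20}. Its minimality is known, but we include a proof by a field of extremals in order to fix the constant.

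\begin{lemma}\label{lem:Kfield}
If $G(K)=\gamma$, then $\hat u_K$ minimises $\F$. If $K\ne0$ and $G(K)\ne\gamma$, then $\F$ is lowered by a field which agrees with $\hat u_K$ outside a compact set and is Lipschitz on each half-plane.
\end{lemma}
\begin{proof}
Let $G(K)=\gamma$. Dividing $W$ by $|B^{1/2}K|$, we may assume that $|W|=\im\sqrt z$ and $\gamma=\pi/8$. For $x_2>0$ and $s\ge0$ put
\[
\Pi(x_2,s):=\Big(-\tfrac18\log(x_2^2+4s^4),\ \tfrac14\arctan\frac{2s^2}{x_2}\Big),\qquad\partial_s\Pi=\frac{(-2s^3,\,x_2s)}{x_2^2+4s^4}.
\]
Then $\partial_{x_2}\Pi_2=-\frac12|\partial_s\Pi|^2$. For a competitor $\tilde W$ and $s=|\tilde W|$ it follows that
\[
\tfrac12|\nabla\tilde W|^2\ge\tfrac12|\nabla s|^2=\tfrac12|\nabla s-\partial_s\Pi|^2+\divo\big(\Pi(x_2,s(x))\big).
\]
For $\tilde W=W$ equality holds and the square vanishes. Integrate over $Q_r\cap\{x_2>h\}$ with $r$ large, and subtract the identity for $W$. Only the boundary terms on $\{x_2=h\}$ remain. As $h\to0$ we have $\Pi_2(h,s(x_1,h))\to\frac\pi81_{s(x_1,0)\ne0}$ for almost every $x_1$, because $s(x_1,h)^2\le h\int_0^h|\partial_2s|^2=o(h)$ where $s(x_1,0)=0$. Hence $\F_0(\tilde W)\ge\F_0(W)$, and Lemma~\ref{lem:trace} applies.

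For the second claim take a radial cut-off function $\eta$ equal to $1$ near $0$. The derivative of $\F_0(W(x+t\eta(x)e_1))$ at $t=0$ is
\[
\int\eta'(r)\big(\partial_rW\cdot\partial_1W-\tfrac12|\nabla W|^2\cos\theta\big)-\gamma=G(K)-\gamma ,
\]
since the bracket equals $-K\cdot BK/(8r)$. If this is not zero, Lemma~\ref{lem:trace} gives a competitor of lower energy whose jump vanishes exactly on a half-line. It can be taken Lipschitz on each half-plane, since such fields are dense in $H^1$ of a slit disc.
\end{proof}

\subsection{Properties of the function spaces}
A change of load is not a perturbation of finite energy. Its residual, however, is bounded with respect to $X_p$ for every $p>2$. Let $p'$ denote the conjugate exponent.

\begin{lemma}\label{lem:Xp}
\begin{enumerate}[label=\rm(\roman*)]
\item Finitely supported displacements are dense in $X_p$. If $p>2$ and $v(0,\frac12)=0$, then $|v(m)|\lesssim\|v\|_{X_p}|m|^{1-2/p}$.
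\item Let $H$ be a bilinear form which is bounded on $X_p\times X_{p'}$ for all $1<p<\infty$ and coercive on $X_2$. Then $H\colon X_p\to X_{p'}^*$ is an isomorphism for some $p\in(2,4)$.
\item For $p>2$, the functional $\varphi\mapsto\sum_mA[D\hat u_K,D\varphi]$ belongs to $X_{p'}^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norm of $X_p$ is equivalent to the $\ell^p$-norm of the shifts and of the nearest-neighbour differences which do not cross the slit $\{x_1\le\frac12\}\cap\Sigma$. Interpolate on the slit plane with a uniformly locally Lipschitz partition of unity whose $m$-th member equals $1$ on $Q_{1/4}(m)$ and is supported within bounded inner distance of $m$. Averaging over the squares $Q_{1/4}(m)$ is a left inverse, and both maps are bounded in the gradient norms. Halving the polar angle and reflecting evenly now exhibits $X_p$ as a retract of $\dot W^{1,p}(\R^2)^N\times\ell^p$, by maps which do not depend on $p$ and preserve compact supports. Part (i) follows from the density of test functions and Morrey's inequality in $\R^2$.

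It also follows that the spaces $X_p$, and by duality the spaces $X_{p'}^*$, form complex interpolation scales. \v Sne\u\i berg's theorem \cite{Sn74} states that, for an operator bounded between two such scales, the set of interior parameters at which it is invertible is open. Together with the Lax--Milgram lemma this gives (ii).

Part (iii) follows from \eqref{eq:traction} and Lemma~\ref{lem:cons}, because $|m|^{-3/2}\in\ell^p(\La)$ and $|m|^{-1/2}$ is $p$-summable along each row.
\end{proof}

\section{Proofs: Minimisers at large scales}\label{sec:large}

We call $u$ a \emph{minimiser in} $\Omega$ if $\E(u+v)-\E(u)\ge0$ for all $v$ with finite support in $\Omega$.

\subsection{Blow-down limits}
Let $Q$ be an open square and let $Q^s$, $0<s<1$, be the concentric square scaled by $s$. Consider $r_k\to\infty$, amplitudes $a_k>0$ with $a_k/r_k\to0$, and displacements with $\Dc(u_k;r_kQ)\lesssim a_k^2$. Suppose that, with constants $c_k^\pm$ on the two sides of $\Sigma$,
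\[
a_k^{-1}Iu_k(r_k\,\cdot)-c_k^\pm\rightharpoonup U\quad\text{in }H^1_\loc(Q),\qquad w:=[U].
\]
We distinguish three regimes, in which the plane is asymptotically free, bonded, or of Griffith type.
\begin{itemize}
\item[(F)] The potentials may depend on $k$, with $\lambda,M$ fixed, $A_k\to A$ and $\Gamma_kr_k/a_k^2\to0$.
\item[(B)] $a_k^2/r_k\to0$, $\Nc(u_k;r_kQ)\lesssim a_k^2$ and $w=0$.
\item[(G)] $a_k^2=r_k$.
\end{itemize}
In (B) and (G) the potentials are fixed, $Q$ is centred on $\Sigma$ and $c_k^+=c_k^-$. In (F) and (B) the surface term is omitted from $\F$, and in (F) we read $\Dc$ for $\Nc$ and $0$ for $c_0$. Functions of $n\in\Z$ are regarded as step functions of $n/r_k$.

\begin{prop}\label{prop:blow}
The following holds along a subsequence, for all but countably many $s$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\liminf_ka_k^{-2}\E(u_k;r_kQ^s)\ge\F(U;Q^s)$.
\item If each $u_k$ is a minimiser in $r_kQ$, then $U$ minimises $\F$ in $Q$, in case {\rm(B)} among fields without a jump. Moreover
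\begin{equation}\label{eq:Nlim}
\limsup_ka_k^{-2}\Nc(u_k;r_kQ^s)\le C(\lambda,M)\int_{Q^s}|\nabla U|^2+C'\,|\{w\ne0\}\cap Q^s|,
\end{equation}
with $C'=0$ in cases {\rm(F)} and {\rm(B)}. In case {\rm(G)},
\begin{equation}\label{eq:chi}
\min(|[u_k]|^2,1)\to1_{w\ne0}\quad\text{in }L^1_\loc .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
All sums and limits below are local in $Q$. For a lattice field $f$, let $f^\sharp$ equal $(r_k/a_k)f(m)$ on the cell $Q_{1/2}(m)/r_k$, so that $\|f^\sharp\|_{L^2}=\|f\|_{\ell^2}/a_k$. We drop the row index from $V$.

\emph{Step 1: a recovery sequence.} Let $\bar v_k(m)$ be the mean of $a_k(U+c_k^\pm)$ over the cell of $m$, and let its shift be the mean of $(a_k/r_k)\mathsf s(\nabla U)$. Then
\begin{equation}\label{eq:strong}
(D\bar v_k)^\sharp\to\mathsf L\nabla U,\qquad(\nabla V(D\bar v_k))^\sharp\to A\mathsf L\nabla U\qquad\text{in }L^2 .
\end{equation}
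The first limit is clear for piecewise smooth $U$ and follows in general by density. The second follows from Vitali's theorem, since $a_k/r_k\to0$ and $|\nabla V_j(g)-Ag|\le(d_j+M\min(|g|,2))|g|$. The same argument applies to varying potentials, and shows that the bulk energy of $\bar v_k$, divided by $a_k^2$, converges to $\frac12\int\CC\nabla U:\nabla U$. The cells adjacent to $\Sigma$ carry a vanishing part of $\int|\nabla U|^2$. The trace and Poincar\'e inequalities on these cells therefore give
\begin{equation}\label{eq:line}
\frac{r_k}{a_k^2}\int|D^\circ\bar v_k|^2+\big|[\bar v_k]-a_kw\big|^2\,dx_1\to0,
\end{equation}
where the second term is omitted in case (F). In cases (F) and (B) we set $v_k:=\bar v_k$ and $O_k:=\emptyset$.

In case (G) we add the surface relaxation. Let $\chi:=1_{w\ne0}$. Choose smooth $0\le\zeta_k\le1$ with $|\{\zeta_k\ne\chi\}|\to0$ and row profiles with $Dz_k\to Z$ in $\ell^2$, both so slowly that $(1+\|\zeta_k'\|_\infty)(1+\|z_k\|_{\ell^2})\le r_k^{1/4}$. Set $v_k(m):=\bar v_k(m)+\zeta_k(m_1/r_k)z_k(m_2)$. Then $Dv_k=D\bar v_k+\zeta_kZ+o(\sqrt{r_k})$ in $\ell^2$. Treating finitely many rows and the tail of $Z$ separately, we get $\sum|D\bar v_k||Z|=o(r_k)$ from \eqref{eq:strong}. As $\nabla^2V$ is bounded,
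\begin{equation}\label{eq:split}
\begin{aligned}
V(Dv_k)&=V(D\bar v_k)+V(\zeta_kZ)+o(r_k)&&\text{in }\ell^1,\\
\nabla V(Dv_k)&=\nabla V(D\bar v_k)+\nabla V(\zeta_kZ)+o(\sqrt{r_k})&&\text{in }\ell^2.
\end{aligned}
\end{equation}
By \eqref{eq:line}, $D^\circ v_k\to\chi Z^\circ$ in $L^2$, where $Z^\circ:=(Z(\frac12),Z(-\frac12))$. Also $|[v_k]|$ tends in measure to $0$ on $\{w=0\}$ and to $\infty$ on $\{w\ne0\}$. Hence $\psi(Jv_k)\to\chi(\gamma_0+\tau\cdot Z^\circ)$ in $L^1$. By compactness of the trace, $r_k^{-1/2}[u_k]\to w$ in $L^2$, while $D^\circ u_k$ is bounded in $L^2$. The set $O_k$ of sites which are open for both $u_k$ and $v_k$ therefore satisfies $1_{O_k}\to\chi$ in $L^1$.

Using (C1) in case (F) and \eqref{eq:psibound} in case (B), we have in all three cases
\begin{equation}\label{eq:rec}
a_k^{-2}\E(v_k;r_kQ^s)\to\F(U;Q^s),\qquad\sum_{n\notin O_k}|\psi(Jv_k)|+|D^\circ v_k|^2=o(a_k^2).
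\end{equation}

\emph{Step 2: the first variation.} Let $s<t<1$ and let $\eta\in C_c^\infty(Q^t;[0,1])$ equal $1$ near $\overline{Q^s}$. In cases (B) and (G) we take $\eta$ even in $x_2$. Set $\varphi_k:=\eta(\cdot/r_k)(u_k-v_k)$. We claim that
\begin{equation}\label{eq:first}
\sum_m\nabla V(Dv_k)\cdot D\varphi_k+\sum_{n\in O_k}\tau\cdot D^\circ\varphi_k=o(a_k^2).
\end{equation}
By Rellich's theorem, $a_k^{-1}I\varphi_k(r_k\cdot)\to0$ in $L^2$. The fields $(D\varphi_k)^\sharp$ are bounded in $L^2$, and their weak limit points are pure shifts $(0,\mathsf s'(x))_\rho$. By \eqref{eq:strong} and \eqref{eq:orth}, $\sum\nabla V(D\bar v_k)\cdot D\varphi_k=o(a_k^2)$. This proves the claim in cases (F) and (B).

In case (G) fix a smooth function $\zeta$. By \eqref{eq:split}, the remaining terms of \eqref{eq:first}, divided by $r_k$, differ by at most $C\|\chi-\zeta\|_{L^2}+o(1)$ from $\sum_j\sigma(j)\cdot f_k(j)$, where
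\[
f_k(j):=\frac1{r_k}\sum_n\zeta(n/r_k)D\varphi_k(n,j).\qquad\text{Put also}\quad z_k'(j):=\frac1{r_k}\sum_n\zeta(n/r_k)\varphi_k(n,j).
\]
Both $f_k$ and $Dz'_k$ are bounded in $\ell^2$. Summing along columns gives $\sum_n|\varphi_k(n,j)|^2\lesssim r_k\|D\varphi_k\|_{\ell^2}^2\lesssim r_k^2$. Summation by parts in $n$ then shows that $f_k(j)-Dz_k'(j)=O(r_k^{-1/2})$ for each $j$. Thus $f_k-Dz_k'\rightharpoonup0$ in $\ell^2$, and $\sum_j\sigma\cdot f_k\to0$ by \eqref{eq:sigma}. Letting $\zeta\to\chi$ proves \eqref{eq:first}.

\emph{Step 3: the lower bound.} Pass to a subsequence along which the measures $a_k^{-2}\Nc(u_k;r_k\,\cdot)$ converge weakly. Take $s$ such that the limit does not charge $\partial Q^s$ and no side of $Q^s$ lies on $\Sigma$. For each $f_k\in\{u_k,v_k,\varphi_k,v_k+\varphi_k\}$ we then have
\begin{equation}\label{eq:layer}
\lim_{t\downarrow s}\limsup_ka_k^{-2}\Nc\big(f_k;r_k(Q^t\setminus Q^s)\big)=0 .
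\end{equation}
Here the terms containing $\nabla\eta$ vanish as $k\to\infty$, and $[\varphi_k]=\eta[u_k-v_k]$ when $\eta$ is even. All contributions of the layer to the energy are therefore negligible. So is its contribution to the second sum in \eqref{eq:first}, which has $O((t-s)r_k)$ terms there.

In $r_kQ^s$ we have $v_k+\varphi_k=u_k$. For $n\in O_k$, (C2) gives $\psi(Ju_k)-\psi(Jv_k)=\tau\cdot D^\circ\varphi_k$. For $n\notin O_k$, (C1) gives
\[
\psi(Ju_k)\ge c_0\min(|[u_k]|^2,1)-\tfrac\lambda4|D^\circ\varphi_k|^2-\tfrac\lambda4|D^\circ v_k|^2 .
\]
We add these relations to \eqref{eq:convex}, use \eqref{eq:rec} and \eqref{eq:first}, and let $t\downarrow s$. The result is
\begin{equation}\label{eq:lower}
\E(u_k;r_kQ^s)\ge a_k^2\F(U;Q^s)+\tfrac\lambda4\Dc(u_k-v_k;r_kQ^s)+c_0\!\!\sum_{\substack{(n,0)\in r_kQ^s\\ n\notin O_k}}\!\!\min(|[u_k]|^2,1)-o(a_k^2),
\end{equation}
which proves (i).

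\emph{Step 4: minimality.} Let $\tilde U-U$ have compact support in $Q^s$, and no jump in case (B). Let $\tilde v_k$ be the recovery sequence of $\tilde U$. Comparing $u_k$ with $u_k+\eta(\cdot/r_k)(\tilde v_k-u_k)$, and estimating the layer as in \eqref{eq:layer}, gives
\[
\limsup_ka_k^{-2}\E(u_k;r_kQ^s)\le\F(\tilde U;Q^s).
\]
With (i) this shows that $U$ is a minimiser. For $\tilde U=U$ it shows that the two nonnegative terms in \eqref{eq:lower} are $o(a_k^2)$. Together with Step 1 this gives \eqref{eq:Nlim} and \eqref{eq:chi}.
\end{proof}

\subsection{Density estimates}

\begin{lemma}\label{lem:decay}
Let $0<\delta\le\frac12$. There are $\theta\in(0,\frac18)$ and $\eps_0>0$, depending only on $\delta,\lambda,M$, and $\eps_1>0$, depending also on the potentials, such that the following holds for every minimiser $u$ in $Q_r(x)$ and every $a>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $r\ge1/\eps_0$, $\ \Gamma r/\eps_0\le a^2\le\eps_0r^2$ and $\Dc(u;Q_r(x))\le a^2$, then $\Dc(u;Q_{\theta r}(x))\le\theta^{2-\delta}a^2$.
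\item If $x\in\Z\times\{0\}$, $r\ge1/\eps_1$ and $\Nc(u;Q_r(x))\le a^2\le\eps_1r$, then $\Nc(u;Q_{\theta r}(x))\le\theta^{2-\delta}a^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails along a sequence $\eps_0\to0$, with potentials that may vary. After horizontal translations and passing to a subsequence, either $x_k/r_k\to x_*$, or the rescaled distance from $\Sigma$ diverges. In the latter case we translate vertically and argue in the same way with $\Sigma$ absent. By Poincar\'e's inequality on each side of $\Sigma$, we are in regime (F) on $Q=Q_{3/4}(x_*)$. The limit $U$ solves a coercive system with constant coefficients and natural boundary conditions on $\Sigma$, and $\int_Q|\nabla U|^2\le C$. Interior and boundary regularity give $|\nabla U|\le C(\lambda,M)$ on $Q_{1/2}(x_*)$. By \eqref{eq:Nlim},
\[
\limsup_ka_k^{-2}\Dc(u_k;Q_{\theta r_k}(x_k))\le C_*(\lambda,M)\,\theta^2,
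\]
which is a contradiction if $C_*\theta^\delta<1$.

If (ii) fails along a sequence $\eps_1\to0$, we translate $x_k$ to the origin. At most $a_k^2=o(r_k)$ sites have $|[u_k]|\ge1$, and the sum of $|[u_k]/a_k|^2$ over the other sites is at most $1$. Hence $[u_k]/a_k\to0$ in measure. By compactness of the traces we can take $c_k^+=c_k^-$, and the limit has no jump. This is regime (B), and we conclude as before by interior regularity.
\end{proof}

\begin{lemma}\label{lem:upper}
If $u$ is a minimiser in $Q_R$ and $\Dc(u;Q_R)\le LR$, then
\begin{equation}\label{eq:upper}
\Dc(u;Q_r(x))\le C_Lr\qquad\text{for }x\in Q_{R/2},\ 1\le r\le R/2 .
\end{equation}
Consequently $Du$ is bounded in $Q_{R/2}$, and $Iu$ is $\frac12$-H\"older on each half of $Q_{R/4}$, uniformly in $R$. If $u$ is a ground state and $\Gamma\le\eps_0$, then $\|Du\|_{\ell^\infty}^2\le\Gamma/\eps_0^2$.
\end{lemma}
\begin{proof}
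We use Lemma~\ref{lem:decay}(i) with $\delta=\frac12$. Put $f(r):=\Dc(u;Q_r(x))/r$. For any $L'\ge\Gamma/\eps_0$,
\[
f(r)\le L'\quad\text{and}\quad r\ge\max(1,L')/\eps_0\qquad\Longrightarrow\qquad f(\theta r)\le L'/2 .
\]
Iteration from $r=R/2$ gives \eqref{eq:upper}, and Morrey's lemma gives the H\"older bound. For a ground state, $f$ is bounded, so the implication yields $\limsup_{r\to\infty}f(r)\le\Gamma/(2\eps_0)$. Iterating with $L'=\Gamma/\eps_0\le1$ from $r=\theta^{-i}/\eps_0$, with $i$ large, we find $f(1/\eps_0)\le\Gamma/\eps_0$.
\end{proof}

For $0<\beta<1$, we call $n$ a \emph{transition site} if $\beta\le|Ju(n)|\le1/\beta$. Let $\Tc(L,\beta,R)$ be the set of minimisers in $Q_R$ with $\Dc(u;Q_R)\le LR$ and $u(0,\frac12)=0$ for which $0$ is a transition site. Its elements satisfy
\begin{equation}\label{eq:nondeg}
\Nc(u;Q_r)\ge c_\beta r\qquad\text{for }1\le r\le R .
\end{equation}
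Indeed, we may assume $\eps_1\le\theta$. If $\Nc(u;Q_r)<c_\beta r$ with $c_\beta<\eps_1\beta^2$, then Lemma~\ref{lem:decay}(ii) propagates this bound to some $r'\in[1,1/\eps_1]$. This contradicts $\Nc(u;Q_1)\ge\beta^2$.

\subsection{Classification of the limits}

\begin{prop}\label{prop:class}
Let $u_k\in\Tc(L,\beta,R_k)$, $r_k\to\infty$ and $R_k/r_k\to\infty$. Then a subsequence of $r_k^{-1/2}Iu_k(r_k\,\cdot)$ converges, locally uniformly and weakly in $H^1_\loc$, to $\hat u_K$ or to $-\hat u_K(-\,\cdot)$, for some $K$ with $G(K)=\gamma$. Moreover, \eqref{eq:chi} holds.
\end{prop}
\begin{proof}
Convergent subsequences exist by Lemma~\ref{lem:upper}. Let $\Mc$ be the set of all limits of such sequences, for fixed $L$ and $\beta$. Each $U\in\Mc$ is uniformly $\frac12$-H\"older on each half-plane, vanishes at $0$ from both sides, and satisfies $\int_{Q_r}|\nabla U|^2\lesssim r$. It minimises $\F$ by Proposition~\ref{prop:blow}, and $U\not\equiv0$ by \eqref{eq:Nlim} and \eqref{eq:nondeg}. The set $\Mc$ is invariant under $U\mapsto t^{-1/2}U(t\,\cdot)$. By \eqref{eq:chi} and a diagonal argument, every sequence $U_i\in\Mc$ has a subsequence such that, for some $U\in\Mc$,
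\begin{equation}\label{eq:Mcomp}
U_i\to U\ \text{ locally uniformly},\qquad1_{[U_i]\ne0}\to1_{[U]\ne0}\ \text{ in }L^1_\loc .
\end{equation}

For $U\in\Mc$, the field $W$ of Lemma~\ref{lem:trace} minimises $\F_0$, and $|W(x)|\lesssim|x|^{1/2}$. The variation $(1+t\eta)W$ preserves the zero set, so
\[
\int\eta|\nabla W|^2=-\int W\cdot(\nabla W\,\nabla\eta)\qquad\text{for all }\eta\in C_c^\infty(\R^2).
\]
This gives $\int_{B_r^+}|\nabla W|^2\lesssim r$ on half-discs. It also shows that, in \eqref{eq:Mcomp}, the fields $W_i$ converge strongly in $H^1_\loc$.

We now use the monotonicity formula of \cite{We99,DT20}, whose short proof we recall. With $S_r$ the upper semicircle of radius $r$, set
\[
e(r):=\F_0(W;B_r),\qquad\mathcal W(r):=\frac{e(r)}r-\frac1{4r^2}\int_{S_r}|W|^2 .
\]
Comparing $W$ with the $\frac12$-homogeneous extension of its values on $S_r$ gives, for almost every $r$,
\[
e(r)\le re'(r)+\frac r2\int_{S_r}\Big(\frac{|W|^2}{4r^2}-|\partial_rW|^2\Big),\qquad\text{and hence}\qquad\mathcal W'(r)\ge\frac1{2r}\int_{S_r}\Big|\partial_rW-\frac W{2r}\Big|^2 .
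\]
So $\mathcal W$ is bounded and nondecreasing, and it is constant only if $W$ is $\frac12$-homogeneous. It passes to the limit in \eqref{eq:Mcomp}. Rescaling with $t\to0$ and $t\to\infty$, we see that $\mathcal W(0+)$ and $\mathcal W(\infty)$ are the constant values of $\mathcal W$ for two elements of $\Mc$ with homogeneous $W$.

Consider any such element. Then $W=B^{1/2}(K\im\sqrt z+K'\re\sqrt z)$. The vectors $K,K'$ cannot both vanish, since $U$ would then be an entire solution of sublinear growth, and so zero by Liouville's theorem. If $K\ne0$, minimality forces $\partial_2W=0$ on the negative axis, so $K'=0$. Thus exactly one of the two is nonzero. The Dirichlet and boundary terms in $\mathcal W$ then cancel, and $\mathcal W\equiv\gamma$.

For arbitrary $U\in\Mc$ we conclude that $\mathcal W(0+)=\mathcal W(\infty)=\gamma$, so $W$ is itself homogeneous. By Liouville's theorem $U$ is determined by its jump, so it has the stated form. Finally $G(K)=\gamma$ by Lemma~\ref{lem:Kfield}.
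\end{proof}

\begin{lemma}[The core is bounded]\label{lem:core}
For every $L$ and every sufficiently small $\beta$ there is $\ell$ such that the following holds for $u\in\Tc(L,\beta,R)$ with $R\ge2\ell^2$. In one of the two ranges $\ell\le\pm n\le R/\ell$ all sites are open, and in the other $|Ju(n)|<\beta$.
\end{lemma}
\begin{proof}
Suppose that $u_k\in\Tc(L,\beta,R_k)$ has a transition site $n_k$ with $r_k:=|n_k|\to\infty$ and $R_k/r_k\to\infty$. Recentred at $n_k$, it belongs to $\Tc(2L,\beta,R_k/2)$. We apply Proposition~\ref{prop:class} at both centres. The jump of the limit is then nonzero exactly on a half-line which ends both at $0$ and at $\pm1$. This is impossible, so for large $\ell$ neither range contains a transition site.

Since $Du$ is bounded, $|Ju(n+1)-Ju(n)|\le C_L$. For small $\beta$ it follows that in each range either $|Ju|<\beta$ throughout or $|Ju|>1/\beta$ throughout. In the second case the sites are open and $|[u]|\ge1$. If both ranges were of the same type along a sequence $\ell_k\to\infty$, then Proposition~\ref{prop:class} with $r_k=\ell_k$ would contradict \eqref{eq:chi} on $1\le|x_1|\le2$.
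\end{proof}

\subsection{Conservation of the stress intensity factor}
Proposition~\ref{prop:class} determines $G(K)$, but would still allow the direction of $K$ to change with the scale. Let $\eta_r(x)=\eta(|x|/r)$, where $\eta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Define the reciprocity integral
\[
\mathcal I_r(U,Y):=\int\CC\nabla U:(Y\otimes\nabla\eta_r)-\CC\nabla Y:(U\otimes\nabla\eta_r),
\]
and define $\Kc_r(U)\in\R^N$ by $\frac\pi4K'\cdot B\,\Kc_r(U)=\mathcal I_r(U,\partial_1\hat u_{K'})$ for all $K'$. This quantity is weakly continuous on $H^1_\loc$, and $\Kc_r(U)=\Kc_1(r^{-1/2}U(r\,\cdot))$.

\begin{lemma}\label{lem:sif}
We have $\Kc_r(\hat u_K)=K$. If $u$ is as in Lemma~\ref{lem:core}, with the open range on the left, then
\[
|\Kc_{r'}(Iu)-\Kc_r(Iu)|\le Cr^{-1/2}\qquad\text{for }C\le r\le r'\le R/(5\ell),
\]
where $C$ does not depend on $u$ or $R$.
\end{lemma}
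\begin{proof}
For $Y=\hat u_{K'}(\cdot-he_1)$ with $0<h<r$, we have $\mathcal I_r(\hat u_K,Y)=\Ac(\hat u_K,\eta_rY)-\Ac(Y,\eta_r\hat u_K)$. By \eqref{eq:traction} the second term vanishes, and the first equals
\[
-\tfrac12K'\cdot BK\int_0^h\sqrt{(h-x_1)/x_1}\,dx_1=-\tfrac\pi4h\,K'\cdot BK .
\]
Differentiation at $h=0$ gives the first claim.

For the second it suffices to treat $r'\le2r$ and to sum over dyadic scales. Let $Y=\partial_1\hat u_{K'}$ with $|K'|=1$, $\zeta=\eta_{r'}-\eta_r$ and $\Phi=\zeta Y$, so that $|\nabla\Phi|\lesssim r^{-3/2}$. Then
\[
\mathcal I_{r'}(Iu,Y)-\mathcal I_r(Iu,Y)=\Ac(Iu,\Phi)-\Ac(Y,\zeta Iu).
\]
The traction of $Y$ vanishes on the negative axis. On the positive axis it is $O(r^{-3/2})$, and there $|[u]|<1$. Hence $\Ac(Y,\zeta Iu)=O(r^{-1/2})$. By Lemmas~\ref{lem:cons} and~\ref{lem:upper}, $\Ac(Iu,\Phi)=\sum_mA[Du,D\Phi]+O(r^{-1/2})$. The equilibrium equation turns this sum into
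\[
\sum_m\big(ADu-\nabla V_{m_2}(Du)\big)\cdot D\Phi-\sum_n\nabla\psi(Ju)\cdot J\Phi .
\]
The first sum is bounded by $Cr^{-3/2}\sum_{Q_{5r}}(|Du|^2+d_{m_2}^2)\lesssim r^{-1/2}$. The second has $O(r)$ terms, each of size $O(r^{-3/2})$: on the left they equal $\tau\cdot D^\circ\Phi$, and on the right $\Phi$ is smooth across $\Sigma$.
\end{proof}

\section{Proofs: The atomistic model}\label{sec:atom}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:pf-class}
Let $u$ be a ground state with $u(0,\frac12)=0$. By Lemma~\ref{lem:upper}, \eqref{eq:upper} holds for all $x$ and all $r\ge1$.

Suppose first that $Ju\equiv0$. Every limit of $r^{-1/2}Iu(r\,\cdot)$ as $r\to\infty$ is then a minimiser without a jump, and so vanishes by Liouville's theorem. By \eqref{eq:Nlim}, $\Nc(u;Q_r)=o(r)$. For fixed large $r$ and all large $i$, Lemma~\ref{lem:decay}(ii) gives $\Nc(u;Q_r)\le\theta^{3i/2}\eps_1\theta^{-i}r$. This tends to zero, so $u$ is the perfect crystal.

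Otherwise, after a translation, $u\in\Tc(L,\beta,R)$ for all $R\ge1$ and all small $\beta$. By Lemma~\ref{lem:core}, all distant sites on one side are open and $Ju(n)\to0$ on the other. The reflection $u\mapsto-u(-\,\cdot)$ leads to a model of the same class with the same $\CC$ and $\gamma$, so we may assume that the open side is the left. By Proposition~\ref{prop:class}, every limit point of $r^{-1/2}Iu(r\,\cdot)$ is a field $\hat u_K$ with $G(K)=\gamma$. By Lemma~\ref{lem:sif}, $\Kc_r(Iu)$ converges, and its limit is $K$. The limit point is therefore unique, and $u$ is a crack with load $K$.

The field $\hat u_K$ is smooth near $e_1$. Applying \eqref{eq:Nlim} on squares centred at $e_1$, we find that $\limsup_{n\to\infty}n^{-1}\Nc(u;Q_{sn}(ne_1))\le Cs^2$ for small $s$. Fix $s$ with $Cs<\eps_1$. Iterating Lemma~\ref{lem:decay}(ii) from the radius $sn$ down to a bounded radius gives $|Ju(n)|^2\lesssim n\cdot n^{-2+\delta}$. \qed

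\subsection{Proof of Theorems~\ref{thm:cell} and~\ref{thm:main}(i)}\label{sec:pf-exist}
The necessity of $G(K)=\gamma$ is contained in Theorem~\ref{thm:main}(ii). Its sufficiency follows from Theorem~\ref{thm:cell}, which we now prove.

For $v$ supported in $Q_R$, \eqref{eq:convex}, (C1) and $|D\hat u_K(m)|\lesssim|m|^{-1/2}$ give
\[
\E(\hat u_K+v)-\E(\hat u_K)\ge\tfrac\lambda4\|Dv\|_{\ell^2}^2-C\sqrt R\,\|Dv\|_{\ell^2}-CR .
\]
Hence $u_R$ exists, and $\Dc(u_R;Q_{2R})\le LR$ for some $L$ independent of $R$.

\emph{The macroscopic limit.} Let $U$ be a weak limit point of $R^{-1/2}Iu_R(R\,\cdot)$. It equals $\hat u_K$ outside $Q_1$. Step 1 of the proof of Proposition~\ref{prop:blow} applies with the lattice restriction of $\hat u_K$ in place of $\bar v_k$. If we take $\zeta_k$ supported in $(-1,0)$, it produces competitors for \eqref{eq:cell} whose crack faces are unrelaxed outside $Q_R$. Together with Proposition~\ref{prop:blow}(i), this gives
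\[
\F(U;Q_s)\le\F(\hat u_K;Q_s)+(\gamma_0-\gamma)(s-1)
\]
for almost every $s\in(1,2)$. Thus $\F(U;Q_1)\le\F(\hat u_K;Q_1)$, and by Lemma~\ref{lem:Kfield} the field $U$ is itself a minimiser in the whole plane. It therefore solves an elliptic system with constant coefficients in each open half-plane, and is analytic there. It follows that $U=\hat u_K$. By Lemma~\ref{lem:upper} the convergence is uniform in $Q_{1/4}$.

\emph{Locating the tip.} Fix a small $\beta$, and let $0<t<\frac18$. For large $R$, uniform convergence gives $|Ju_R(n)|>1/\beta$ for $-R/8\le n\le-tR$. By \eqref{eq:chi} there is a site in $[0,tR]$ with $|[u_R]|<1$, and hence with $|Ju_R|\le1/\beta$. Since the increments of $Ju_R$ are bounded, there is a transition site in between. As $t$ is arbitrary, we can choose transition sites $n_R=o(R)$.

Let $\tilde u_R:=u_R(\cdot+n_Re_1)-u_R(n_R,\frac12)$. Then $\tilde u_R\in\Tc(2L,\beta,R/2)$, and $R^{-1/2}I\tilde u_R(R\,\cdot)$ still converges to $\hat u_K$. In particular, the open range in Lemma~\ref{lem:core} is the left one, and $\Kc_{R/(10\ell)}(I\tilde u_R)\to K$. By Lemma~\ref{lem:sif},
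\[
\limsup_{R\to\infty}|\Kc_r(I\tilde u_R)-K|\le Cr^{-1/2}\qquad\text{for all large }r .
\]
By \eqref{eq:upper} and $|[\tilde u_R](0)|\le1/\beta$, every sequence has a pointwise convergent subsequence. Its limit $u$ is a ground state, all its distant sites on the left are open, and $\Kc_r(Iu)\to K$. By Section~\ref{sec:pf-class}, it is a crack with load $K$. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}\label{sec:pf-weak}
Let $q_j(g):=\frac12\nabla^2V_j(0)[g,g]$ and $\tilde V_j(g):=q_j(g)+\eta(|g|/\kappa)(V_j(g)-q_j(g))$, with $\eta$ as above. Then $\tilde V_j=V_j$ for $|g|\le\kappa$, $|\nabla^3\tilde V_j|\le CM$, and $|\nabla^2\tilde V_j-\nabla^2V_j(0)|\le CM\kappa$. For small $\kappa$ the modified model satisfies (V1)--(V3).

Taking $|w|$ large in (C1) and (C2) gives $\gamma_0\le\Gamma$ and $|\tau|^2\le\lambda\gamma_0/2$. Hence $\|Z\|_{\ell^2}\le2|\tau|/\lambda<\kappa$ if $\Gamma_0$ is small, and the modified model has the value of $\gamma$ given in the statement. If $G(K)=\gamma$, Theorem~\ref{thm:main} provides a ground state of the modified model with load $K$. By Lemma~\ref{lem:upper} it satisfies $\|Du\|_{\ell^\infty}\le\sqrt\Gamma/\eps_0<\kappa$ if $\Gamma_0$ is small. It therefore has the required properties.

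Conversely, let $u$ be a crack as in the statement. Then $u_k=u$ is in regime (G) for the modified model, with limit $\hat u_K$. If the field $\tilde U$ in Step 4 of the proof of Proposition~\ref{prop:blow} is Lipschitz on each half-plane, the competitors used there have strain at most $\max(\|Du\|_{\ell^\infty},\|Z\|_{\ell^2})+o(1)<\kappa$, and so are admissible. Hence no such $\tilde U$ lowers $\F$, and $G(K)=\gamma$ by Lemma~\ref{lem:Kfield}. \qed

\subsection{Proof of Theorem~\ref{thm:trap}}\label{sec:pf-trap}
We show that cohesive laws with a strongly stable ground state of load $K$ are dense, and that the conclusion of the theorem holds in a neighbourhood of each of them.

\emph{Density.} Let $\psi\in\mathcal P$, let $u$ be a ground state with load $K$, and let $H:=\delta^2\E(u)\ge0$. By (C1) there is $\beta>0$ such that, for $|y|<\beta$, the form $\nabla^2\psi(y)$ is bounded below by $c_0|w|^2-\frac\lambda2|g|^2$. At open sites $\nabla^2\psi=0$. The set $\mathcal C$ of sites which are not open and have $|Ju(n)|\ge\beta$ is finite. Put $H'[v,v]:=\sum_{n\in\mathcal C}|Jv(n)|^2$. By (V3), for large $\ell$ and $C$,
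\[
(H+CH')[v,v]\ge\tfrac\lambda2\|Dv\|_{\ell^2}^2+c_0\sum_{n\ge\ell}|[v](n)|^2\ge c\|v\|_{X_2}^2 .
\]
Since $H\ge0$, it follows that $H+2tH'$ is coercive for every $t>0$.

The values $Ju(n)$ accumulate only at $0$. We can therefore choose a smooth, compactly supported $\psi_1\ge0$ which equals $|y-Ju(n)|^2$ near $Ju(n)$ for each $n\in\mathcal C$, and which vanishes near $0$, near all other values of $Ju$, and on the set in (C2). Then $\psi+t\psi_1\in\mathcal P$. The displacement $u$ is still a ground state for this law, and its Hessian is $H+2tH'$.

\emph{Persistence.} Now let $u$ be a strongly stable ground state for $\psi$, and choose $p\in(2,4)$ for $H=\delta^2\E(u)$ by Lemma~\ref{lem:Xp}(ii). For $\psi'\in\mathcal P$ and $k=K'-K$ we seek $u'=u+\hat u_k+v$ with $v\in X_p$. Since $1-2/p<\frac12$, Lemma~\ref{lem:Xp}(i) provides $\ell$ such that all sites $n<-\ell$ are open for $u'$ whenever $|k|+\|v\|_{X_p}$ is small. Subtracting the equation for $u$, we can write the first variation at $u'$ as
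\begin{align*}
\langle F(v,k,\psi'),\varphi\rangle={}&\sum_m\big(\nabla V_{m_2}(Du')-\nabla V_{m_2}(Du)-AD\hat u_k\big)\cdot D\varphi+\sum_mA[D\hat u_k,D\varphi]\\
&+\sum_{n\ge-\ell}\big(\nabla\psi'(Ju')-\nabla\psi(Ju)\big)\cdot J\varphi .
\end{align*}
For $v=0$ the first bracket is bounded by $C|k||m|^{-1/2}(|Du|+|m|^{-1/2}+d_{m_2})$. This lies in $\ell^p$; for the term with $Du$, note that $\sum_{r\le|m|\le2r}|Du|^p\lesssim r$. The second sum is covered by Lemma~\ref{lem:Xp}(iii). The last bracket is bounded by $C|k|(1+|n|)^{-1/2}+C\|\psi'-\psi\|_{C^2}|Ju(n)|$, with the norm taken on a fixed ball. This lies in $\ell^p$ by Theorem~\ref{thm:main}(ii). Hence $F(0,k,\psi')\to0$ in $X_{p'}^*$ as $(k,\psi')\to(0,\psi)$.

Since $\ell^p\subset\ell^\infty$, the map $F$ is $C^1$ in $v$. The coefficients of $\partial_vF$ converge uniformly to those of $H$ as $(v,k,\psi')\to(0,0,\psi)$. For all $(k,\psi')$ near $(0,\psi)$, the map $v\mapsto v-H^{-1}F$ is therefore a contraction of a small ball in $X_p$. Its fixed point gives a crack with load $K'$, whose Hessian is coercive on $X_2$.

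The strain of $u'$ is uniformly close to that of $u$. When the argument is applied to the modified model of Section~\ref{sec:pf-weak}, it thus yields strongly stable cracks of the original model. \qed

\section{Proofs: The homogeneous crystal}\label{sec:tri}

We first solve the linear problem with the broken bonds removed. We then bound the extension of every bond in the lattice, and finally restore the nonlinear energy. The factorisation used below is the static case of the Wiener--Hopf solutions in \cite{KSS84,MG95,PLK02}.

\subsection{The linear problem}
Identify $\La$ with $\mathbb T$ by the linear map which fixes $e_1$ and sends $e_2$ to $(\frac12,\frac{\sqrt3}2)$. The bonds crossing $\Sigma$ form a zigzag $b_n$, $n\in\Z$, with midpoints $(n/2,0)$. We call the bonds $b_n$ with $n\le0$ \emph{broken}, and all other nearest-neighbour bonds \emph{intact}. The extension of $b=\{x,x'\}$ is $e_b(v):=(x-x')\cdot(v(x)-v(x'))$. Let
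\[
H[v,v]:=\sum_{b\text{ intact}}e_b(v)^2 .
\]
On each triangle, the three extensions determine the symmetric gradient of the affine interpolant. Korn's inequality on a half-plane thus bounds $\|Dv\|_{\ell^2}^2$ by $CH[v,v]$. Two consecutive zigzag bonds control $[v](n)$ up to $Dv$. So $H$ is coercive on $X_2$.

The form $H[\hat u_K,\cdot\,]$ differs from the functional in Lemma~\ref{lem:Xp}(iii) only by terms of size $|m|^{-1/2}$ along $\Sigma$. For some $p\in(2,4)$ there is therefore a solution $u^0\in\hat u_K+X_p$ of $Hu^0=0$.

\begin{prop}\label{prop:bonds}
The openings $o_i:=e_{b_{-i}}(u^0)$, $i\ge0$, satisfy $o_i\ge12^{1/4}\sqrt{G(K)}$. Every intact bond satisfies $|e_b(u^0)|\le0.974\sqrt{G(K)}$.
\end{prop}

\begin{proof}
\emph{Step 1: self-stresses.} Let $P$ be the orthogonal projection in $\ell^2(\text{bonds})$ onto the tensions which are in equilibrium at every atom. Take the directions $\rho_1=e_1$ and $\rho_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$, and the wave vector $\xi=(2k,2q/\sqrt3)$. Put $s_j=\sin(\xi\cdot\rho_j/2)$. A plane wave with amplitude $\hat v$ has extensions $2is_j(\rho_j\cdot\hat v)e^{i\xi\cdot x_b}$, where $x_b$ is the midpoint of $b$. These are orthogonal to $\nu=(s_2s_3,s_3s_1,s_1s_2)$. For bonds $b,b'$ with directions $j,j'$ we thus have
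\[
\langle P\delta_b,\delta_{b'}\rangle=\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{\nu_j\nu_{j'}}{|\nu|^2}e^{i\xi\cdot(x_b-x_{b'})}\,dk\,dq .
\]
The integrand is invariant under $(k,q)\mapsto(k+\pi,q+\pi)$, whereas $\nu_2/\nu_3$ changes sign. For $b'=b_n$ we may therefore replace $\nu_{j'}$ by $\nu_2+\nu_3$, and
\[
m_b(k):=\sum_n\langle P\delta_b,\delta_{b_n}\rangle e^{ikn}=\frac1{2\pi}\int_{-\pi}^\pi\frac{\nu_j(\nu_2+\nu_3)}{|\nu|^2}e^{i\xi\cdot x_b}\,dq .
\]
For $0<k<\pi$ substitute $\tan\frac q2=t\tan\frac k2$, and write
\[
\mu=\sin^2\tfrac k2,\qquad E=1-\mu+\mu t^2,\qquad\Delta=9-8\mu+6t^2+(1+8\mu)t^4 .
\]
Then $\nu$ is parallel to $\tilde\nu=\big(\frac{t^2-1}{2\sqrt E},1+t,1-t\big)$, with $|\tilde\nu|^2=\Delta/(4E)$, and $dq=\sin k\,dt/E$. Hence
\begin{equation}\label{eq:mb}
|m_b|\le\frac{4\sin k}\pi\int_\R\frac{|\tilde\nu_j|}\Delta\,dt,\qquad S:=m_{b_0}=\frac{4\sin k}\pi\int_\R\frac{dt}\Delta=\frac{4\sin k}{h\sqrt{9-8\mu}},
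\end{equation}
where $h:=\big(6+2\sqrt{9+16\sin^2k}\big)^{1/2}\in[\sqrt{12},4]$.

With $z=e^{ik}$ we have $S=2|1-z^2|/(|2+z|h)$. The Fourier coefficients of $\log S$ satisfy $l_0\le-\log\sqrt{12}$ and
\[
l_n=-\frac{1_{n\text{ even}}}n+\frac{(-1)^n}{2^{n+1}n}-\widehat{\log h}(n)\le0\qquad(n\ge1).
\]
Indeed, $\log h$ is $\pi$-periodic and has total variation $4\log(4/\sqrt{12})$ on the circle, so its coefficients vanish for odd $n$ and have modulus at most $0.1/n$. The outer function $\mathsf a(z):=\exp(\frac12l_0+\sum_{n\ge1}l_nz^n)$ satisfies $|\mathsf a|^2=S$ on the circle. Moreover,
\begin{equation}\label{eq:outer}
\frac1{\mathsf a}\text{ has nonnegative Taylor coefficients},\quad\frac1{\mathsf a(0)}\ge12^{1/4},\quad\lim_{z\uparrow1}\frac{\mathsf a(z)^2}{1-z}=\frac2{3\sqrt3}.
\end{equation}
The assignment $P\delta_{b_{-i}}\mapsto z^i\mathsf a$, $i\in\Z$, extends to an isometry onto $L^2(dk/2\pi)$. By Beurling's theorem, the polynomial multiples of an outer function are dense in the Hardy space $H^2$. The closed spans over $i\ge0$ and over $i\ge1$ are therefore mapped onto $H^2$ and $zH^2$.

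\emph{Step 2: advancing the crack by one bond.} The glide reflection $T\colon x\mapsto(x_1+\frac12,-x_2)$ is a symmetry of $\mathbb T$ with $Tb_n=b_{n+1}$. It acts on displacements, with reflection of the second component, and it acts on the Mode I field $\hat u_K$ as a translation. Let $\sigma^0$ equal $e(u^0)$ on intact bonds and $0$ on broken ones, and put
\[
d:=T^{-1}u^0-u^0\in X_p,\qquad\vartheta:=T^{-1}\sigma^0-\sigma^0 .
\]
The functional $Hd$ is a multiple of $e_{b_0}$. Since $X_2\subset X_p$ and $H$ is injective on $X_p$, it follows that $d\in X_2$. Thus $\vartheta\in\ell^2$ and $P\vartheta=\vartheta$.

Choose finitely supported $d_l\to d$ in $X_2$. On intact bonds $\vartheta=e(d)$, and $Pe(d_l)=0$, so
\[
\vartheta=\lim_lP\Big(\vartheta(b_0)\delta_{b_0}-\sum_{i\ge0}e_{b_{-i}}(d_l)\,\delta_{b_{-i}}\Big).
\]
The coefficient of $\delta_{b_{-i}}$ converges to $o_i-o_{i-1}$, where $o_{-1}:=0$. The image of $\vartheta$ under the isometry lies in $H^2$. It is orthogonal to $zH^2$, because $\vartheta(b_{-i})=0$ for $i\ge1$. It is therefore a constant $c$. Convergence in $H^2$ implies locally uniform convergence in the disc, so
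\begin{equation}\label{eq:gen}
(1-z)\sum_{i\ge0}o_iz^i=c/\mathsf a(z).
\end{equation}
By Lemma~\ref{lem:Xp}(i), $o_i\sim\frac{\sqrt3}2K_2\sqrt{i/2}$. As $z\uparrow1$, the left-hand side is thus asymptotic to $\frac{\sqrt{3\pi}}{4\sqrt2}K_2(1-z)^{-1/2}$. By \eqref{eq:outer}, $c>0$ and $c^2=\pi K_2^2/(16\sqrt3)=G(K)$. Now \eqref{eq:outer} and \eqref{eq:gen} give $o_i\ge o_0\ge12^{1/4}c$.

\emph{Step 3: intact bonds.} Project $\delta_b$ onto the closed span of all $P\delta_{b_n}$, and let $f_b$ be the image under the isometry. Then $|f_b|=|m_b|/\sqrt S$. The vectors $T^n\delta_b$ are orthonormal and their projections have the images $z^{-n}f_b$, so multiplication by $f_b$ is a contraction. Thus $|f_b|\le1$. We have
\[
\sigma^0(b)-(T^n\sigma^0)(b)=\sum_{i=1}^n\langle T^i\vartheta,\delta_b\rangle=\frac c{2\pi}\int_{-\pi}^\pi\frac{1-z^{-n}}{z-1}\,\overline{f_b}\,dk,
\]
and $(T^n\sigma^0)(b)\to0$. The estimates below show that $f_b/(z-1)$ is integrable. The Riemann--Lebesgue lemma then gives
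\[
|\sigma^0(b)|\le c\,\mathcal J_b,\qquad\mathcal J_b:=\frac1\pi\int_0^\pi\frac{|f_b|\,dk}{2\sin\frac k2}=\int_0^1F_b\,d\omega,
\]
where $F_b:=|f_b|/\sqrt{\sin k}$ and $d\omega:=\frac1{\pi\sqrt2}\mu^{-3/4}(1-\mu)^{-1/4}d\mu$. This is a probability measure with mean $\frac14$. Note from \eqref{eq:mb} that $\sin k/S\le3$.

For a slanted bond, the even part of $|\tilde\nu_j|$ is $\max(1,|t|)$. Hence
\[
F_b\le\Big(\frac2{\sqrt3}\Big)^{1/2}(9-8\mu)^{-1/4}+\frac{8\sqrt3}\pi\int_1^\infty\frac{t-1}\Delta\,dt .
\]
The right-hand side is convex in $\mu$. At $\mu=0$, where $\Delta=(3+t^2)^2$, the integral equals $\frac16-\frac\pi{18\sqrt3}$. At $\mu=1$, where $\Delta\ge9t^4$, it is at most $\frac1{54}$. The endpoint values are thus below $0.912$ and $1.157$, and
\[
\mathcal J_b\le\tfrac34\cdot0.912+\tfrac14\cdot1.157<0.974 .
\]

For a horizontal bond,
\[
F_b\le\frac{4\sqrt3}\pi\int_0^\infty\frac{|1-t^2|}{\sqrt E\,\Delta}\,dt ,
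\]
and the integrand is log-convex, hence convex, in $\mu$. At $\mu=0$ the integral equals $\frac13+\frac\pi{18\sqrt3}$. At $\mu=\frac12$, where $\Delta\ge4(1+t^2)^2$, it is at most $\frac{4-\sqrt2}{12}$. Thus $F_b\le0.958-0.96\mu$ on $[0,\frac12]$. For $k\ge\pi/2$ we use $|f_b|\le1$, which contributes $\frac1\pi\log(1+\sqrt2)<0.281$. Since $\omega([0,\frac12])=\frac12+\frac1\pi\log(1+\sqrt2)$ and $\int_0^{1/2}\mu\,d\omega\ge\frac1{\pi\sqrt2}\int_0^{1/2}\mu^{1/4}d\mu>0.075$, we get
\[
\mathcal J_b\le0.958\cdot0.781-0.96\cdot0.075+0.281<0.974 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tri}}
Consider first the auxiliary energy in which only the intact bonds interact. A bond with unit vector $\rho$ and relative displacement $g$ contributes $W_\eps(g):=\frac1{2\eps^2}(|\rho+\eps g|-1)^2$. For bounded $g$,
\[
\nabla W_\eps(g)=(\rho\cdot g)\rho+O(\eps|g|^2),\qquad\nabla^2W_\eps(g)=\rho\otimes\rho+O(\eps).
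\]
The differences of $u^0$ along intact bonds lie in $\ell^{2p}$, since $p>2$. The residual of $u^0$ is therefore $O(\eps)$ in $X_{p'}^*$. On the unit ball of $X_p$ around $u^0$, the coefficients of the Hessian differ from those of $H$ by $O(\eps)$. The contraction principle gives a strongly stable equilibrium $u$ of the auxiliary energy with $\|u-u^0\|_{X_p}\lesssim\eps$. It remains to check that, for $y=x+\eps u$, intact bonds lie in the harmonic range of $\phi_\eps$ and all other pairs lie beyond the cut-off.

An intact bond has length $1+\eps e_b(u^0)+O(\eps^2)$, uniformly in $b$. By Proposition~\ref{prop:bonds}, $|e_b(u^0)|\le0.974\sqrt{1.05}<1$.

The broken bond $b_{-i}$ has length at least $1+\eps e_{b_{-i}}(u)$, and $e_{b_{-i}}(u)=o_i+O(\eps(1+i)^{1-2/p})$. We have $o_i\gtrsim\sqrt{1+i}$, and $o_i\ge12^{1/4}\sqrt{G(K)}>t_c$. For small $\eps$, all these bonds are therefore longer than $1+\eps t_c$.

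Finally let $|x-x'|\ge\sqrt3$. If both atoms lie on the same side of $\Sigma$, then $u(x)-u(x')=O(|x-x'|)$. If $x$ lies above and $x'$ below, then $u(x)-u(x')=[u](n)+O(|x-x'|)$ for some $n$. Either $|[u](n)|$ is below a fixed constant, or $[u](n)$ makes an angle less than $\pi/6$ with $e_2$. In the latter case $|x-x'+\eps[u](n)|\ge\frac{\sqrt3}2|x-x'|$, because $x-x'$ points into the upper half-plane. In all cases
\[
|y(x)-y(x')|\ge\big(\tfrac{\sqrt3}2-C\eps\big)|x-x'|>1+\eps t_c .
\]
Thus $y$ is injective, and the first and second variations of \eqref{eq:pair} at $y$ are $\eps^2$ times those of the auxiliary energy at $u$. \qed

\end{document}
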